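# Clusters for the linearly perturbed Yamabe equation: degenerate minima, zeros and saddles of the Weyl tensor, and unboundedly many peaks

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge6$, not conformally diffeomorphic to the round sphere. Its conformal Laplacian $L=-\Delta_g+c_nR_g$, $c_n=\frac{n-2}{4(n-1)}$, is assumed positive. Let $W$ be the Weyl tensor, and put
$$w=|W|_g^2,\qquad p=\tfrac{n+2}{n-2},\qquad \nu=\tfrac{n-2}2,\qquad U(y)=(n(n-2))^{\nu/2}(1+|y|^2)^{-\nu}.$$
We study, as $\varepsilon\downarrow0$, the equation
$$Lu+\varepsilon u=u^p,\qquad u>0.\tag{1}$$

A **$k$-peak family** is a family of smooth solutions $u_\varepsilon$, defined for all small $\varepsilon$, with points $\xi_i$ and scales $\mu_i$ ($1\le i\le k$) such that

1. $\max_i\mu_i\to0$ and $\max_{i\ne j}\mu_i/d(\xi_i,\xi_j)\to0$;
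2. $\mu_i^\nu u_\varepsilon(\exp_{\xi_i}\mu_iy)\to U(y)$ locally uniformly in $y$, uniformly in $i$;
3. $u_\varepsilon\asymp\sum_i\mu_i^\nu(\mu_i+d(\cdot,\xi_i))^{2-n}$ on $M$.

The number $k$ may depend on $\varepsilon$. Condition 1 excludes towers. If $k\ge2$ and all $\xi_i\to\xi_0$, then $\xi_0$ is a non-isolated blow-up point.

### Previous results

Pistoia and Vaira [PV] constructed $k$-peak families collapsing at $\xi_0$ when

- $n\ge7$ and $k$ is fixed,
- $\xi_0$ is a non-degenerate minimum of $w$, and
- $w(\xi_0)>0$.

To my knowledge this is still the best clustering result for (1).

Esposito, Pistoia and Vétois [EPV] had constructed one-peak families. They also obtained $k$ distinct blow-up points on locally conformally flat manifolds with $n\geq 7$, and for perturbations $\varepsilon h$ with $h$ adapted to $k$. The clusters of Robert–Vétois [RV] and Thizy–Vétois [TV] use specially designed potentials. Towers are known under symmetry [MPV] or local conformal flatness [P]. On the round sphere there are infinitely many symmetric solutions [CWY]. Chen and Ma [CM] proved that one positive solution exists for every coercive potential.

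### New results

Call a nonempty open set $\Omega\subset M$ a **well** if $w>w_0:=\min_{\overline\Omega}w$ on $\partial\Omega$. Examples are $M$ itself and small balls around any strict local minimum of $w$.

**Theorem 1 (arbitrary minima).** *Let $\Omega$ be a well and $\Sigma=\Omega\cap\{w=w_0\}$. Assume $n\ge7$, or $n=6$ and $w_0>0$. For every $k\ge1$ there is a $k$-peak family with $\max_id(\xi_i,\Sigma)\to0$.*

Thus for $n\ge7$, clusters of every size form at every strict local minimum of $|W|$. The minimum may be degenerate, and $W$ may vanish there, even to infinite order.

Taking $\Omega=M$ gives $k$-peak families for all $k$ when $n\geq7$, with no hypothesis on $W$. For these families $\int u_\varepsilon^{p+1}\to k\int U^{p+1}$, so the number of solutions of (1) tends to infinity as $\varepsilon\to0$.

Define a small $\rho>0$ by $\rho^2=\varepsilon$ if $n\ge7$, and by $\rho^2|\log\rho|=\varepsilon$ if $n=6$. Put
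$$E=\varepsilon\rho^2,\qquad r_k=(k\rho^{n-2}/E)^{1/n}.$$

**Theorem 2 (many peaks).** *Let $n\ge6$ and let $\Omega$ be a well with $w_0>0$. Let $k=k(\varepsilon)\ge1$ satisfy*
$$k=\begin{cases}o(|\log\varepsilon|),&n=6,\\ o(\varepsilon^{-(n-6)/2}),&7\le n\le10,\\ o(\varepsilon^{-3(n-2)/(n+2)}),&n\ge11.\end{cases}$$
*Then $r_k\to0$, and there is a $k$-peak family with*
$$\xi_i\in\Omega,\qquad w(\xi_i)\le w_0+Cr_k^2,\qquad|\mu_i/\rho-t_0|\le Cr_k,$$
*where $t_0>0$ and $C$ depend only on $(M,g,\Omega)$.*

**Theorem 3 (saddles).** *Let $n\ge6$. Let $\xi_0$ be a non-degenerate critical point of $w$ which is not a local maximum, with $w(\xi_0)>0$. For every $k\ge1$ there is a $k$-peak family with $\mu_i\asymp\rho$ and $d(\xi_i,\xi_0)=O(r_1)$.*

By conformal covariance, the theorems also hold for $Lu+\varepsilon hu=u^p$ with $h>0$ smooth, with $w$ replaced by $w/h^2$. I make no claim about local maxima, about zeros of $W$ when $n=6$, or about the optimality of the range of $k$.

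The case $w_0=0$ uses Brendle's test functions [B] and, where $W$ vanishes to high order, the positive mass theorem. Both are stated in Section 7 and are used nowhere else.

**Method.** We write (1) as a system of one-bubble equations coupled through a potential that is small in the Kato norm. This gives the energy cost of adding one bubble, with constants independent of $k$ and of the ratios of the scales.

Several ideas are borrowed. The ansatz in varying conformal normal coordinates follows [LP, EPV]. Weighted sup norms for many bubbles appear in [WY]. Maximizing over configurations of many bumps appears in [LNW, CPS]. Clusters at saddle points were found for subcritical Schrödinger equations in [DR].

## 2. Bubbles and a linear estimate

In Sections 2 and 3, constants $c,C>0$ depend only on $(M,g)$. All scales $\mu$ are below a small fixed constant. Note that $1<p\le2$.

### The Kato norm

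Let $G=L^{-1}$. Its kernel satisfies $G(x,y)\asymp d(x,y)^{2-n}$. For bounded $f$ put $K(f)=\sup_MG|f|$. For $a=(\xi,\mu)$ put
$$s=s_a=\mu+d(\cdot,\xi),\qquad b=b_a=\mu^\nu s^{2-n},\qquad\|\phi\|_a=\sup_M|\phi|/b_a.$$

**Lemma 1.**

(a) *$\|G(fb_a)\|_a\le CK(f)$, and $\int|f|b_ab_{a'}\le CK(f)(\mu\mu')^\nu d(\xi,\xi')^{2-n}$.*

(b) *If $m_j\geq0$ and $0\le f\le\min\{A,\sum_jm_jd(\cdot,\xi_j)^{2-n}\}$, then $K(f^{p-1})\le C(A\sum_jm_j)^{1/\nu}$.*

*Proof.* (a) If $s(y)\ge s(x)/2$, then $b(y)\le Cb(x)$. Otherwise $d(x,y)\ge s(x)/2$, so $G(x,y)b(y)\le Cb(x)G(\xi,y)$. This proves the first bound. The second follows because $b_{a'}\le C\mu'^\nu G(\xi',\cdot)$.

(b) Let $m=\sum m_j$. The mean of $f$ on any ball of radius $t$ is at most $C\min(A,mt^{2-n})$. By Jensen's inequality,
$$K(f^{p-1})\le C\sum_{t\text{ dyadic}}t^2\min(A^{p-1},m^{p-1}t^{-4})\le C(Am)^{1/\nu}.\qquad\square$$

Since $b^{p-1}=\mu^2s^{-4}$, direct integration gives, for $R\ge1$,
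$$K(b^{p-1}1_{\{s\ge R\mu\}})\le CR^{-2},\qquad K(s^2b^{p-1})\le C\mu^2|\log\mu|,\qquad Gb\le Cs^2b.\tag{2}$$

### Bubbles

By [LP, Theorem 5.1] and [EPV, §2] there are metrics $g_\xi=\Lambda_\xi^{p-1}g$, smooth in $\xi$, with $\Lambda_\xi(\xi)=1$, such that in $g_\xi$-normal coordinates $x$ at $\xi$,
$$\det g_\xi=1+O(|x|^{2n}),\qquad R_{g_\xi}=O(|x|^2),\qquad\Delta R_{g_\xi}(0)=-\tfrac16w(\xi).\tag{3}$$
Fix a radial cutoff $\chi$, equal to $1$ near $0$, with $\chi^p$ smooth. For a function $\psi$ on $\mathbb R^n$ put $\psi_\mu(x)=\mu^{-\nu}\psi(x/\mu)$ and $\psi_a=\Lambda_\xi\chi\psi_\mu$. Define
$$B_a=G(U_a^p),\qquad\mathcal R=LU_a-U_a^p.$$
Let $D$ denote any of the operators $D_0=\mu\partial_\mu$ and $D_m=\mu\partial_{\xi_m}$ ($1\le m\le n$), taken in a local orthonormal frame.

Conformal covariance gives
$$\Lambda_\xi^{-p}\mathcal R=c_nR_{g_\xi}\chi U_\mu-\partial_r\log\sqrt{\det g_\xi}\ \partial_r(\chi U_\mu)-\big[\Delta(\chi U_\mu)+(\chi U_\mu)^p\big].\tag{4}$$
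The bracket vanishes where $\chi\equiv1$. Hence $|\mathcal R|+|D_0\mathcal R|\le Cs^2b$, and $|D_m\mathcal R|\le C\mu b$ for $m\ge1$. Since $B_a-U_a=-G\mathcal R$, (2) yields
$$|B_a-U_a|+|D(B_a-U_a)|\le Cs^2b,\qquad|D_m(B_a-U_a)|\le C\mu s^2b\quad(m\ge1).\tag{5}$$
Also $|DU_a|\le Cb$ and $B_a\asymp b$. The lower bound for $B_a$ comes from integrating over $B(\xi,\mu)$. We will compare powers by $|x^{p-1}-y^{p-1}|\le y^{p-2}|x-y|$, valid for $x\ge0$, $y>0$.

Let $\psi^0=-\nu U-y\cdot\nabla U$ and $\psi^m=-\partial_mU$. We use two standard facts [BE]. These functions span the kernel of $-\Delta-pU^{p-1}$ in $D^{1,2}(\mathbb R^n)$. The quadratic form of this operator is nonnegative on $\{\int U^p\phi=0\}$ and vanishes there only on the kernel.

Choose $z=(z_0,\dots,z_n)$ smooth and supported in the unit ball, with $z_0$ radial, $z_l=y_l\zeta(|y|)$ for $l\geq1$, $\int z_lU=0$ and $\int z_l\psi^m=\delta_{lm}$. Define $\ell_a$ and $Z_a$, with values in $\mathbb R^{n+1}$, by
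$$\ell_a(v)=\int_{\mathbb R^n}\mu^\nu(v/\Lambda_\xi)(\exp^{g_\xi}_\xi\mu y)\,z(y)\,dy=\int_MvZ_a.$$
The functions $Z_a$ and $DZ_a$ are $O(b^p)$ and are supported in $B(\xi,2\mu)$. We have $\ell_a(U_a)=0$, and the matrix $(\ell_a(D_mU_a))_m$ tends to the identity as $\mu\to0$. The kernel of $\ell_a$ does not depend on the frame.

**Lemma 2.** *Let $P$ be bounded, and suppose $\delta=\mu^2|\log\mu|+K(P-pB_a^{p-1})$ is small enough.*

(a) *The map $(\phi,\gamma)\mapsto(\phi-G(P\phi+\gamma\cdot Z_a),\ell_a\phi)$ is an automorphism of $(C(M),\|\cdot\|_a)\times\mathbb R^{n+1}$, with inverse bounded by $C$.*

(b) *Suppose $(L-P)\phi=f+\gamma\cdot Z_a$ with $f$ bounded, and put $A=\int b|f|+|\ell_a\phi|$. Then, for every bounded $\vartheta$,*
$$|\gamma|\le CA,\qquad\int|\vartheta\phi|\,b\le CK(\vartheta)A,\qquad\gamma\cdot\ell_a(DU_a)=-\int f\,DB_a+O(\delta A).$$

*Proof.* (a) By Lemma 1(a) it suffices to treat $P=pB_a^{p-1}$. The map is a compact perturbation of the identity, so we only need an a priori bound.

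Suppose that $\mu\to0$, $\|\phi\|_a+|\gamma|=1$, and the images tend to zero. Then $\tilde\phi=G(P\phi+\gamma\cdot Z_a)$ satisfies $\|\tilde\phi-\phi\|_a\to0$ and $|L\tilde\phi|\le Cb^p$. After rescaling by $\mu$, a subsequence converges locally uniformly to some $\phi_\infty$ with
$$|\phi_\infty|\le CU,\qquad(-\Delta-pU^{p-1})\phi_\infty=\gamma_\infty\cdot z,\qquad\textstyle\int z\phi_\infty=0.$$
Testing with the $\psi^m$ gives $\gamma_\infty=0$, and then $\phi_\infty=0$. By Lemma 1(a) and (2), $\|\tilde\phi\|_a\le o(1)+CR^{-2}$ for every $R$. This is a contradiction.

(b) By (a) and Lemma 1(a), for $e\in\mathbb R^{n+1}$ we can solve
$$(L-P)v=|\vartheta|b\operatorname{sgn}\phi+\gamma'\cdot Z_a,\qquad\ell_av=e,$$
with $\|v\|_a+|\gamma'|\le C(K(\vartheta)+|e|)$. Symmetry of $L-P$ gives
$$\int|\vartheta\phi|b-\gamma\cdot e=\int fv-\gamma'\cdot\ell_a\phi.$$
The choices $\vartheta=0$ and $e=0$ give the first two bounds.

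By (5), $(L-P)DB_a=pU_a^{p-1}DU_a-P\,DB_a$ is bounded by $C(s^2b^{p-1}+|P-pB_a^{p-1}|)b$. So $\int\phi(L-P)DB_a=O(\delta A)$. Now test the equation for $\phi$ with $DB_a$, and use $\ell_a(DB_a-DU_a)=O(\mu^2)$. $\square$

## 3. A reduction uniform in the number of bubbles

Let $\theta=(a_1,\dots,a_k)$, where $a_i=(\xi_i,\mu_i)$ and the $\xi_i$ are distinct. We write $b_i,B_i,\ell_i,\dots$ for $b_{a_i},B_{a_i},\ell_{a_i},\dots$, and $d_{ij}=d(\xi_i,\xi_j)$. For $\varepsilon\ge0$ put
$$e_{ij}=(\mu_i\mu_j)^\nu d_{ij}^{2-n},\qquad e_i=\sum_{j\ne i}e_{ij},\qquad\sigma=\min_i\sum_{j\ne i}\mu_j^\nu d(\cdot,\xi_j)^{2-n},$$
$$\kappa=\varepsilon+\max_i\big(\mu_i^2|\log\mu_i|+e_i\big)+K(\sigma^{p-1}).$$
The number $\kappa$ does not increase when a scale is decreased or a bubble is deleted.

For positive functions $u_1,\dots,u_k$ put $u=\sum u_j$ and $q=(u^p-\sum u_j^p)/u\geq0$. Consider the system
$$(L+\varepsilon-q)u_i=u_i^p+\gamma_i\cdot Z_i,\qquad\ell_i(u)=0\qquad(1\le i\le k).\tag{6}$$
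Adding the equations gives $(L+\varepsilon)u-u^p=\sum\gamma_i\cdot Z_i$. Let
$$J(u)=\frac12\int u(L+\varepsilon)u-\frac1{p+1}\int|u|^{p+1},\qquad S=\frac1n\int_{\mathbb R^n}U^{p+1}.$$

**Proposition 3.** *There are $\kappa_0,\delta_0>0$, independent of $k$, with the following property. If $\kappa<\kappa_0$, then (6) has a unique solution with $\max_i(\|u_i-B_i\|_i+|\gamma_i|)\le\delta_0$. It is smooth in $(\theta,\varepsilon)$ and satisfies*
$$\max_i(\|u_i-B_i\|_i+|\gamma_i|)\le C\kappa.\tag{7}$$
*If $\theta$ is a critical point of $\mathcal F(\theta):=J(u)-kS$, then $u$ solves (1).*

*Proof.* For small $\delta_0$ we have $u_i\asymp b_i$ on the stated ball. For any $i$, with $u'=u-u_i$,
$$q\le pu^{p-2}u'\le p\min(u_i^{p-2}u',\,u'^{\,p-1}).\tag{8}$$
Minimizing over $i$ gives $q\le C\sigma^{p-1}$, so $K(q)\le C\kappa$.

Since $\sum_j(u^{p-1}-u_j^{p-1})u_j=uq$, the differential of $q$ in a direction $(\dot u_j)$ satisfies
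$$|\dot q|\le(p+1)\,q\,\max_j|\dot u_j/u_j|.\tag{9}$$

With $\phi_i=u_i-B_i$, the system becomes
$$\phi_i-G(pB_i^{p-1}\phi_i+\gamma_i\cdot Z_i)=G\big[(B_i^p-U_i^p)+(u_i^p-B_i^p-pB_i^{p-1}\phi_i)+(q-\varepsilon)u_i\big],$$
$$\ell_i\phi_i=-\ell_iB_i-\sum_{j\ne i}\ell_iu_j.$$
Use the maximum over $i$ of the norms in Lemma 2(a). Lemma 1(a) gives $|\ell_iv|\le Ce_{ij}\|v\|_j$. By Lemma 1(a), (2), (5) and (9), the right sides have norm at most $C(\kappa+\max\|\phi_i\|_i^2)$ and Lipschitz constant at most $C(\kappa+\delta_0)$. Lemma 2(a) and the contraction principle give existence, uniqueness and (7). The implicit function theorem gives smoothness.

Let $D$ act on $a_i$. Differentiating the constraints $\ell_j(u)=0$ and the identity $\ell_i(U_i)=0$, we get
$$D\mathcal F=\sum_j\gamma_j\cdot\ell_j(Du)=\gamma_i\cdot\Big[\ell_i(DU_i)-\int(u-U_i)DZ_i\Big].\tag{10}$$
The last integral is $O(\kappa)$. So the brackets, for $D=D_0,\dots,D_n$, form an invertible matrix. At a critical point all $\gamma_i$ therefore vanish. $\square$

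Critical points with $\kappa\to0$ and $\max_{i\neq j}\mu_i/d_{ij}\to0$ give a $k$-peak family. This follows from (5), (7), and the bound $\sum_{j\ne i}b_j\le C\mu_i^{-\nu}e_i$, which then holds on $B(\xi_i,R\mu_i)$ for each fixed $R$.

For $k=1$, write $(V_a,\gamma)$ for the solution of (6), and $F(a)=J(V_a)-S$. Put $\mathcal F(\emptyset)=0$ and $I_{ij}=\int U_i^pB_j$.

**Proposition 4.** *If $\kappa<\kappa_0$ and $D$ acts on $a_i$, then*
$$D\mathcal F(\theta)=DF(a_i)-\sum_{j\ne i}DI_{ij}+O(\kappa e_i).\tag{11}$$
*If moreover $\mu_j\le d_{jl}$ for all $j\ne l$, then, after decreasing $\kappa_0$,*
$$F(a_i)-Ce_i\le\mathcal F(\theta)-\mathcal F(\theta\setminus a_i)\le F(a_i)-ce_i.\tag{12}$$

*Proof.* Write $V=V_{a_i}$, $\phi=u_i-V$ and $u'=u-u_i$. Then
$$(L-P)\phi=qu_i+(\gamma_i-\gamma)\cdot Z_i,\qquad\ell_i\phi=-\ell_iu',\qquad P=\frac{u_i^p-V^p}{u_i-V}-\varepsilon.$$
By (7), Lemma 2(b) applies with $\delta\le C\kappa$. By (8), $A\le C\int b_i^pu'\le Ce_i$. Hence
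$$|\gamma_i-\gamma|+\int b_i^p|u-V|\le Ce_i.$$
Subtract the formulas (10) for $\mathcal F$ and $F$, and use the last assertion of Lemma 2(b):
$$D\mathcal F-DF=(\gamma_i-\gamma)\cdot\ell_i(DU_i)+O(\kappa e_i)=-\int qu_i\,DB_i+O(\kappa e_i).$$

Next we claim that
$$|qu_i-pu_i^{p-1}u'|\le Cu'\min(u_i,u')^{p-1}\le Cu'\sigma^{p-1}.$$
For $u'\ge u_i$ the first inequality follows from (8). For $u'\le u_i$ it follows from $qu=pu_i^{p-1}u'+O(u'^{\,p})$ and $qu'\le pu'^{\,p}$. The second holds because each sum in the definition of $\sigma$ is at least $cu_i$ or at least $cu'$.

Together with (5) and (7), this gives
$$\Big|qu_iDB_i-D(U_i^p)\sum_{j\ne i}B_j\Big|\le C\big(\sigma^{p-1}+(\kappa+s_i^2)b_i^{p-1}\big)\,b_i\sum_{j\ne i}b_j.$$
By Lemma 1(a) and (2), the right side has integral $O(\kappa e_i)$. This proves (11).

Now let $\mu_i\to0$ with all other parameters fixed. The potential $q\leq C\sigma^{p-1}$ stays bounded, and so does $Lu_j$ for $j\ne i$. Also $u_i\to0$ almost everywhere and in $L^p$. By elliptic compactness and uniqueness, $(u_j,\gamma_j)_{j\ne i}$ converges in $C^1$ to the solution for $\theta\setminus a_i$. Therefore
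$$J(u)-J(u')-J(u_i)=\int u_i(L+\varepsilon)u'+O\Big(\int u_i^pu'+u_iu'^{\,p}\Big)\to0.$$
By Lemma 2(b), $|J(u_i)-J(V)|\le C\int(b_i^{p-1}+q)b_i|\phi|\le Ce_i\to0$. Thus $\mathcal F(\theta)-F(a_i)\to\mathcal F(\theta\setminus a_i)$.

Since $e_i$ is proportional to $\mu_i^\nu$, integrating (11) with $D=D_0$ from $\mu_i=0$ gives
$$\mathcal F(\theta)-\mathcal F(\theta\setminus a_i)=F(a_i)-\sum_{j\ne i}I_{ij}+O(\kappa e_i).$$
Lemma 1(a) gives $I_{ij}\le Ce_{ij}$. When $\mu_i,\mu_j\le d_{ij}$, integration over $B(\xi_i,\mu_i)$ gives $I_{ij}\ge ce_{ij}$. This proves (12). $\square$

## 4. One bubble at scale $\rho$

**Lemma 5.** *There are constants $\alpha,\beta>0$ depending only on $n$ such that, with $\varphi(\xi,t)=\beta t^2-\alpha w(\xi)t^4$,*
$$F(\xi,t\rho)=E\big(\varphi+o(r_1^2)\big),\qquad\nabla_{\xi,t}F(\xi,t\rho)=E\big(\nabla\varphi+o(r_1)\big).$$
*This holds uniformly for $\xi\in M$ and $t$ in compact subsets of $(0,\infty)$.*

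*Proof.* We have $r_1=\rho^{(n-6)/n}$ for $n\ge7$ and $r_1=|\log\rho|^{-1/6}$ for $n=6$. Put $\omega=\rho^2|\log\rho|+r_1^n$. Then $\omega=o(r_1^2)$ and $\kappa\le C\rho^2|\log\rho|=o(\rho r_1)$. Direct integration gives
$$\int(\varepsilon+s^2)b^2\le CE,\qquad\int(\varepsilon+s^2)s^2b^2\le C(\varepsilon E+\rho^6|\log\rho|+\rho^{n-2})\le CE\omega.\tag{13}$$

By conformal covariance and (3),
$$J(U_a)-S=\frac12\int(c_nR_{g_\xi}+\varepsilon\Lambda_\xi^{1-p})\chi^2U_\mu^2\,dx+O(\mu^{n-2}).$$
The spherical means of $R_{g_\xi}$ and $\Lambda_\xi^{1-p}$ are $-\frac{w(\xi)}{12n}|x|^2+O(|x|^4)$ and $1+O(|x|^2)$. Up to $O(\mu^{n-2})$, the integral $\int|x|^2\chi^2U_\mu^2$ is a positive multiple of $\mu^4$ if $n\ge7$, and of $\mu^4|\log\mu|$ if $n=6$. Hence
$$J(U_a)-S=E(\varphi+O(\omega)).$$
This expansion holds in $C^1$ with respect to $(\xi,t)$. Indeed, $\mu\partial_\mu U_\mu$ obeys the same bounds as $U_\mu$, and $\xi$ enters only through smooth coefficients whose stated orders of vanishing hold for every $\xi$.

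Put $\mathcal R_\varepsilon=\mathcal R+\varepsilon U_a=O((\varepsilon+s^2)b)$ and $\phi=V_a-U_a=O((\kappa+s^2)b)$. Then $\ell_a\phi=0$ and
$$(L-P)\phi=-\mathcal R_\varepsilon+\gamma\cdot Z_a,\qquad P=\frac{V_a^p-U_a^p}{V_a-U_a}-\varepsilon.$$
Lemma 2(b) applies with $\delta\le C\kappa$ and $A\le CE$. For $0\le\varsigma\le1$,
$$J'(U_a+\varsigma\phi)=(1-\varsigma)\mathcal R_\varepsilon+\varsigma\gamma\cdot Z_a+O((\kappa+s^2)b^p).$$
Pairing with $\phi$, and using (13) and Lemma 2(b), gives $J(V_a)-J(U_a)=O(E\omega)$.

Finally, (10) and Lemma 2(b) give
$$DF=\int\mathcal R_\varepsilon DB_a+O(\kappa E)=D[J(U_a)]+\int\mathcal R_\varepsilon D(B_a-U_a)+O(\kappa E).$$
By (5) and (13), the last integral is $O(E\omega)$ for $D_0$, and $O(\mu E\omega)$ for $D_m$ with $m\ge1$. The error in the gradient is therefore $O(E(\omega+\kappa/\rho))=o(Er_1)$. $\square$

## 5. Proof of Theorem 2

Write $r=r_k$. For $n\ge7$,
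$$r^n=k\varepsilon^{(n-6)/2},\qquad kEr^2=\big(k\varepsilon^{3(n-2)/(n+2)}\big)^{(n+2)/n}.$$
For $n=6$, $r^6=k/|\log\rho|$. So in all cases the hypothesis gives
$$r\to0,\qquad kEr^2\to0.\tag{14}$$
Let $t_0^2=\beta/(2\alpha w_0)$ and $\varphi_0=\alpha w_0t_0^4$. On $\overline\Omega$,
$$\varphi_0-\varphi(\xi,t)=\alpha w_0(t^2-t_0^2)^2+\alpha(w(\xi)-w_0)t^4\ge0.\tag{15}$$
Fix $\xi_0\in\Omega$ with $w(\xi_0)=w_0$. Since $\nabla w(\xi_0)=0$, we have $\varphi(\cdot,t_0)\ge\varphi_0-Cr^2$ on $B(\xi_0,r)$.

**Spare sites.** We claim that for every set $X$ of at most $k$ points there is a set $X'\subset B(\xi_0,r)\setminus X$ of $k$ points such that
$$\sum_{y\in X'\setminus\{x\}}d(x,y)^{2-n}\le Ckr^{2-n}\ \ (x\in X\cup X'),\qquad\sum_{x\in X}d(x,y)^{2-n}\le Ckr^{2-n}\ \ (y\in X').\tag{16}$$

Take $3k$ points of the ball with mutual distances at least $2\varsigma$, where $\varsigma=crk^{-1/n}$. Discard those at distance less than $\varsigma$ from $X$. At least $2k$ sites remain.

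Seen from a point of $X$ or from a remaining site, the $l$-th nearest other remaining site is at distance at least $c\varsigma l^{1/n}$. So the first sum, taken over all remaining sites, is at most $C\varsigma^{2-n}k^{2/n}\leq Ckr^{2-n}$.

Summing this over $x\in X$ shows that the second sums have total at most $Ck^2r^{2-n}$. Keep the $k$ sites with the smallest second sums. This proves (16). Note that $\rho^{n-2}kr^{2-n}=Er^2$.

**Maximization.** Let $T$ be a large constant. Let $\mathcal C$ be the set of configurations with
$$\xi_i\in\overline\Omega,\qquad t_i:=\mu_i/\rho\in[t_0/2,2t_0],\qquad e_i\le2TEr^2\qquad(1\le i\le k).$$
It is compact, and it is nonempty by (16) with $X=\emptyset$.

Omitting the nearest center in the definition of $\sigma$ gives $\sigma\le C\max_i\mu_i^{-\nu}e_i$. Lemma 1(b) then gives $K(\sigma^{p-1})\le C(TkEr^2)^{1/\nu}$ on $\mathcal C$. By (14), $\kappa\to0$ and $\max\mu_i/d_{ij}\to0$ uniformly on $\mathcal C$. So (12) applies for small $\varepsilon$, with constants independent of $T$.

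Let $\theta$ maximize $\mathcal F$ on $\mathcal C$. Call an index $i$ *bad* if
$$e_i>TEr^2\quad\text{or}\quad\varphi(\xi_i,t_i)<\varphi_0-Tr^2.$$
Suppose there are $m\ge1$ bad indices. Delete them one at a time, obtaining $\theta'$. By (12) and Lemma 5,
$$\mathcal F(\theta)\le\mathcal F(\theta')+\sum_{i\text{ bad}}\big(F(a_i)-\tfrac c2e_i\big)\le\mathcal F(\theta')+mE(\varphi_0+r^2-c'Tr^2).$$

Apply (16) with $X$ the set of centers of $\theta'$. Add $m$ bubbles of scale $t_0\rho$ at points of $X'$, obtaining $\theta''$. In $\theta''$ the old bubbles have $e_i\le(T+C)Er^2$ and the new ones have $e_i\le CEr^2$. So $\theta''\in\mathcal C$ if $T\ge C$. By (12),
$$\mathcal F(\theta'')\ge\mathcal F(\theta')+mE(\varphi_0-Cr^2).$$
For large $T$ this contradicts maximality.

Hence no index is bad. By (15), $\theta$ satisfies the estimates of Theorem 2 and is interior to $\mathcal C$. It is therefore a critical point, and Proposition 3 finishes the proof. $\square$

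Taking $k$ constant proves Theorem 1 when $w_0>0$.

## 6. Proof of Theorem 3

Fix $k$. Put $r=r_1$, $Q=\nabla^2w(\xi_0)$ and $t_0^2=\beta/(2\alpha w(\xi_0))$. Take
$$\xi_i=\exp_{\xi_0}(r\tau_i),\qquad\mu_i=t_i\rho,$$
with $(\tau,t)$ in a compact set on which $t_i>0$ and the $\tau_i$ are distinct.

Then $e_{ij}\asymp(\rho/r)^{n-2}=Er^2$. As in Section 5, Lemma 1(b) gives $\kappa\le C(\rho^2|\log\rho|+(\rho/r)^2)=o(\rho/r)$. So the error in (11) contributes $o(Er^2)$ to $\nabla_\tau\mathcal F$.

**The interaction.** With $\Gamma=U(0)\int U^p$, we claim that
$$\nabla_{\tau_i}I_{ij}=Er^2\big(\Gamma(t_it_j)^\nu\nabla_{\tau_i}|\tau_i-\tau_j|^{2-n}+o(1)\big).\tag{17}$$
By (5) and interior estimates for $LB_j=U_j^p$,
$$\mu_j^{-\nu}r^{n-2}B_j(\exp_{\xi_0}ry)\to U(0)|y-\tau_j|^{2-n}\quad\text{in }C^1_{\rm loc}(\mathbb R^n\setminus\{\tau_j\}).$$
Split $I_{ij}$ with a radial cutoff $\zeta$ in the $g_{\xi_i}$-normal coordinates, whose radius is a small fixed multiple of $r$. The $\tau_i$-derivative of the outer part is at most $C\int_{\{s_i\ge cr\}}b_i^pb_j\le C(\rho/r)^2e_{ij}$. The inner part is
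$$\int\zeta U_{\mu_i}^p(x)\,(B_j/\Lambda_{\xi_i})(\exp^{g_{\xi_i}}_{\xi_i}x)\sqrt{\det g_{\xi_i}}\,dx.$$
In the variable $x/r$, the measure $\mu_i^{-\nu}\zeta U_{\mu_i}^pdx$ converges to a point mass of weight $\int U^p$. Differentiating under the integral gives (17).

From (11), (17) and Lemma 5 we obtain
$$\nabla_\tau\mathcal F=-Er^2(\nabla_\tau\mathcal H+o(1)),\qquad\partial_{t_i}\mathcal F=E(\partial_t\varphi(\xi_0,t_i)+o(1)),\tag{18}$$
where
$$\mathcal H(\tau,t)=\frac\alpha2\sum_it_i^4Q(\tau_i,\tau_i)+\Gamma\sum_{i<j}(t_it_j)^\nu|\tau_i-\tau_j|^{2-n}.$$

**A critical point.** Write $\tau_i=y_i+z_i$, where $y_i$ lies in the positive spectral subspace $T_+\ne\{0\}$ of $Q$ and $z_i$ lies in the negative one. For $z=(z_1,\dots,z_k)\ne0$,
$$z\cdot\nabla_z\mathcal H=\alpha\sum_it_i^4Q(z_i,z_i)-(n-2)\Gamma\sum_{i<j}(t_it_j)^\nu\frac{|z_i-z_j|^2}{|\tau_i-\tau_j|^n}<0.\tag{19}$$
Let $\mathcal H_0(y)$ be the value of $\mathcal H$ at $z=0$, $t_i=t_0$. On configurations of distinct points of $T_+$, it tends to $+\infty$ at collisions and at infinity. By Sard's theorem it has a nonempty compact sublevel set $\mathcal N$ bounded by a regular level. Consider
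$$\mathcal B=\mathcal N\times\{|z|\le\delta\}\times[t_0-\delta,t_0+\delta]^k.$$

Fix $\delta<t_0$ so small that $\nabla\mathcal H_0\cdot\nabla_y\mathcal H>0$ on the face $y\in\partial\mathcal N$. By (18) and (19), for small $\varepsilon$ the field $\nabla\mathcal F$ points strictly inward on the faces $y\in\partial\mathcal N$ and $|t_i-t_0|=\delta$. It points strictly outward on the face $|z|=\delta$.

We conclude with Ważewski's retraction argument. Suppose $\mathcal F$ has no critical point in $\mathcal B$. Then every forward orbit of $\nabla\mathcal F$ leaves $\mathcal B$ in finite time, necessarily through $|z|=\delta$. If $Q>0$ there is no such face, a contradiction.

Otherwise, by transversality, the exit point depends continuously on the initial point. Fix $(y,t)$ and send $z$ to the $z$-component of the exit point. This retracts the ball $\{|z|\le\delta\}$ onto its boundary, which is impossible.

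So $\mathcal F$ has a critical point in $\mathcal B$, and Proposition 3 applies. $\square$

## 7. Zeros of the Weyl tensor

It remains to prove Theorem 1 when $n\ge7$ and $w_0=0$. The scales are now unknown and need not be comparable, so we first estimate $F$ at all small scales.

Let $\lambda_j=1$ for $j<\nu$, and $\lambda_j=|\log\mu|$ for $j=\nu$. Put
$$N(a)^2=\mu^{n-2}+\sum_{2\le j\le\nu}|\nabla^{j-2}W(\xi)|^2\mu^{2j}\lambda_j.$$
Then $N^2=(w(\xi)+o(1))\mu^4$ as $\mu\to0$, and $N^2/\mu^4$ is increasing in $\mu$. Taylor's formula for $W$ gives $N(\xi',\mu)\le C_RN(\xi,\mu)$ when $d(\xi,\xi')\le R\mu$. Hence
$$N(\xi',\mu')^2\le C_R(\mu'/\mu)^4N(\xi,\mu)^2\qquad\text{if }\mu'\le\mu,\ \ d(\xi,\xi')\le R\mu.\tag{20}$$

Write $g_\xi=e^h$ in its normal coordinates. Then $h(x)x=0$ and $\operatorname{tr}h=O(|x|^{2n})$. Let $h^{(j)}$ be the Taylor term of $h$ of degree $j$. In Sections 7.1 and 7.2, sums over $j$ run over $2\le j\le\nu$.

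### 7.1. Two cited results

Let $\mathcal Z=\{\xi:\nabla^{j-2}W(\xi)=0\text{ for }2\le j\le\nu\}$. For $\xi\in\mathcal Z$, the metric $G(\xi,\cdot)^{p-1}g$ on $M\setminus\{\xi\}$ is scalar flat and asymptotically flat, with a well-defined ADM mass $m(\xi)$.

**Positive mass theorem.** *Since $M$ is not conformally the round sphere, $m(\xi)>0$ for all $\xi\in\mathcal Z$.*

This is classical for $n\le7$ (Schoen–Yau) and for spin manifolds (Witten). For all dimensions see [SY, BW], and [KWW] for a statement including rigidity.

**Brendle's test functions** ([B], in our normalization and with weakened error terms). *For small $\delta$, $0<2\mu\le\delta$ and $\xi\in M$, there is a function*
$$v=\Lambda_\xi\chi_\delta(U_\mu+v_1)+C_n(1-\chi_\delta)\mu^\nu G(\xi,\cdot),$$
*where $\chi_\delta$ is a cutoff at scale $\delta$ and $|v_1|+s|\nabla v_1|\le Cb\sum_j|h^{(j)}|s^j$, such that*
$$\begin{aligned}\int vLv-(nS)^{2/n}\|v\|_{L^{p+1}}^2\le{}&-c\sum_j|h^{(j)}|^2\int_{|x|<\delta}s^{2j-2}b^2-\mu^{n-2}\mathcal I(\xi,\delta)\\&+\mu^{n-2}\Big(C\delta+C_\delta\mu+C_\delta\sum_j|h^{(j)}|\Big).\end{aligned}\tag{21}$$
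*The flux integral $\mathcal I(\cdot,\delta)$ is continuous on $M$. For $\xi\in\mathcal Z$ it converges, as $\delta\to0$, to a positive dimensional multiple of $m(\xi)$.*

### 7.2. The energy of one bubble

**Proposition 6.** *Let $n\ge7$. For all small $\varepsilon\ge0$ and $\mu>0$,*
$$c\varepsilon\mu^2-CN(a)^2\le F(a)\le C\varepsilon\mu^2-cN(a)^2.$$

*Proof.* Since $\ell_a(\partial_\varepsilon V_a)=0$, we have $\partial_\varepsilon F=\frac12\int V_a^2\asymp\mu^2$. So we may take $\varepsilon=0$ and prove $-F\asymp N^2$.

*Step 1: $N^2\asymp\mu^{n-2}+\sum_j|h^{(j)}|^2\mu^{2j}\lambda_j$* (compare [HV]).

The Taylor term of $W$ of degree $j-2$ is the linearized Weyl tensor of $h^{(j)}$, plus $O(\sum_{l<j}|h^{(l)}|)$. The weights $\mu^{2j}\lambda_j$ decrease with $j$. By induction it suffices to show that the linearized Weyl operator is injective on trace-free polynomial tensors $H$, homogeneous of degree $j\ge2$, with $H(x)x=0$.

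Let $H$ be in the kernel. The linearized Weyl–Schouten theorem gives $H_{il}=\partial_iX_l+\partial_lX_i-2f\delta_{il}$, where $X$ is a polynomial field, homogeneous of degree $j+1$, and $f=\operatorname{div}X/n$. The condition $Hx=0$ reads
$$jX+\nabla(x\cdot X)=2fx.$$
Taking the inner product with $x$ gives $x\cdot X=f|x|^2/(j+1)$. Taking the divergence then gives
$$|x|^2\Delta f=-(n-2)j(j-1)f.$$
The eigenvalues of $|x|^2\Delta$ on homogeneous polynomials are nonnegative. Hence $f=0$, $X=0$ and $H=0$.

*Step 2: the residual.* Put $\bar h=\sum_j|h^{(j)}||x|^j+|x|^{\lfloor\nu\rfloor+1}$. By Step 1, $\int\bar h^2|x|^{-2}b^2\le CN^2$.

We have $R_{g_\xi}=\partial_i\partial_lh_{il}-\Delta\operatorname{tr}h+O(|h||\partial^2h|+|\partial h|^2)$. So (4) gives
$$\mathcal R=c_n\Lambda_\xi^p\chi U_\mu\,\partial_i\partial_lh_{il}+O(\bar h^2|x|^{-2}b).$$
In particular $|\mathcal R|\le C\bar h|x|^{-2}b$, and Hardy's inequality gives $\|\mathcal R\|_{H^{-1}}\le CN$.

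Let $\psi\in\{U,\psi^0,\dots,\psi^n\}$. The function $\chi^2U_\mu\psi_\mu$ is radial, or a radial function times $x_m$. Each term of its Hessian therefore contains a factor $\delta_{il}$, $x_i$ or $x_l$. Integrating by parts twice, and using $hx=0$ and $\operatorname{tr}h=O(|x|^{2n})$, we obtain
$$\int\mathcal R\psi_a=O(N^2).\tag{22}$$

*Step 3: $V_a$ is a constrained minimizer.* Let $\|v\|^2=\int vLv$ and
$$Y(v)=\max_{t>0}J(tv)=\tfrac1n\big(\|v\|/\|v\|_{L^{p+1}}\big)^n.$$
Since $J'(V_a)$ vanishes on $\ker\ell_a\ni V_a$, the function $V_a$ is critical for $Y$ on $\ker\ell_a$, and $Y(V_a)=S+F(a)$. The bounds $|V_a-U_a|\le C(\kappa+s^2)b$ and $|L(V_a-U_a)|\le C(b^p+s^2b)$ give $\|V_a-U_a\|\to0$ as $\mu\to0$.

By (22), the maximum defining $Y(U_a)$ occurs at $t=1+O(N^2)$. Step 2 thus gives
$$Y(U_a)=S+O(N^2),\qquad\|Y'(U_a)\|=O(N),\qquad Y'(U_a)\psi^m_a=O(N^2).\tag{23}$$
The second derivative $Y''$ is uniformly continuous on $H^1$-balls of a fixed small radius around the $U_a$, and
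$$Y''(U_a)(\phi,\phi)=\|\phi\|^2-p\int U_a^{p-1}\phi^2+\frac{p-1}{nS}\Big(\int U_a^p\phi\Big)^2+o(\|\phi\|^2).$$
In particular $\|Y''(U_a)\psi_a^m\|\to0$.

This form is uniformly coercive on $\mathcal T=\{\phi\in\ker\ell_a:\int U_a^p\phi=0\}$. Otherwise take a violating sequence with $\|\phi\|=1$, subtract its weak limit on $M$, and rescale. The resulting weak limit satisfies
$$\int|\nabla\phi_\infty|^2\le1\le p\int U^{p-1}\phi_\infty^2,\qquad\int U^p\phi_\infty=0,\qquad\int z\phi_\infty=0,$$
where $z$ is as in Section 2. This contradicts the spectral facts recalled there.

So $Y$ is uniformly convex on a ball of fixed radius in $U_a+\mathcal T$. A multiple $(1+o(1))V_a$ is a critical point in that ball. By convexity and homogeneity,
$$Y(V_a)\le Y(\tilde v)\quad\text{whenever }\tilde v\in\ker\ell_a\text{ and }\|\tilde v-U_a\|\text{ is small}.\tag{24}$$
Convexity also gives $0\le Y(U_a)-Y(V_a)\le C\|Y'(U_a)\|^2$. With (23), this proves $|F|\le CN^2$.

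*Step 4: the sign.* It suffices to show $\limsup F/N^2<0$ along every sequence with $\mu\to0$ and $\xi\to\xi_*$. For fixed $\delta$, the integrals on the right of (21) are comparable to $\mu^{2j}\lambda_j$.

- If $\xi_*\notin\mathcal Z$, fix any small $\delta$. Then $\mu^{n-2}=o(N^2)$, so the first term on the right of (21) dominates.
- If $\xi_*\in\mathcal Z$, use $m(\xi_*)>0$ to fix $\delta$ with $\mathcal I(\xi_*,\delta)>C\delta$. Along the sequence, $h^{(j)}\to0$ for $j\le\nu$.

In both cases Brendle's function satisfies $Y(v)\le S-cN^2$ and $\|v-U_a\|\le CN$, with constants depending on $\xi_*$.

Put $\hat\psi=\sum_m\ell_a(v)_m\,\psi_a^m$. Its coefficients are $O(N)$, and $v-\hat\psi\in\ker\ell_a$. For $v'$ on the segment from $v$ to $v-\hat\psi$, Step 3 gives
$$Y'(v')\hat\psi=Y'(U_a)\hat\psi+Y''(U_a)(v'-U_a,\hat\psi)+o(N^2)=o(N^2).$$
By (24), $S+F\le Y(v-\hat\psi)\le S-cN^2+o(N^2)$. $\square$

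### 7.3. Proof of Theorem 1 when $w_0=0$

Constants may now depend on $k$. Let $\mathcal C$ be the compact set of configurations with
$$\xi_i\in\overline\Omega,\qquad\sqrt\varepsilon\le\mu_i\le\eta,\qquad\mu_i\le\eta\,d_{ij}\quad(i\ne j).$$

We have $\sigma\le\sum_{i<j}\sigma_{ij}$, where $\sigma_{ij}=\min_{l\in\{i,j\}}\mu_l^\nu d(\cdot,\xi_l)^{2-n}$. If $\mu_j\le\mu_i$, then
$$\sigma_{ij}\le\min\{C\mu_i^\nu d_{ij}^{2-n},\ \mu_j^\nu d(\cdot,\xi_j)^{2-n}\}.$$
By Lemma 1(b), $K(\sigma^{p-1})\le C\sum e_{ij}^{1/\nu}\le C\eta^2$ on $\mathcal C$. Fix $\eta$ so small that Propositions 3, 4 and 6 apply on $\mathcal C$ for small $\varepsilon$.

Let $\theta$ maximize $\mathcal F$ on $\mathcal C$. If replacing $a_i$ by $a=(\xi,\mu)$ gives a configuration in $\mathcal C$, then (12) yields
$$F(a_i)-ce_i\ge F(a)-Ce(a),\qquad e(a):=\sum_{l\ne i}(\mu\mu_l)^\nu d(\xi,\xi_l)^{2-n}.\tag{25}$$
We show that no constraint is active at $\theta$.

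**Step 1: $\bar\mu:=\max\mu_i\le C\varepsilon^{1/(n-4)}$.** Compare $\theta$ with $k$ bubbles of scale $\sqrt\varepsilon$ at fixed distinct points. By (12) and Proposition 6,
$$-C\varepsilon^2\le\mathcal F(\theta)\le\sum_iF(a_i)\le C\varepsilon\bar\mu^2-c\bar\mu^{n-2}.$$
The claim follows because $\varepsilon\le\bar\mu^2$.

**Step 2: $\mu_i/\sqrt\varepsilon\to\infty$ and $w(\xi_i)\to0$.** Given $T\ge1$, fix $k$ distinct points of $\Omega$ at which $w\le T^{-4}$. One of them, say $\xi$, is at distance at least $c_T>0$ from all $\xi_l$ with $l\ne i$. Take $a=(\xi,T\sqrt\varepsilon)$ in (25).

Proposition 6 gives $F(a)\ge(cT^2-C)\varepsilon^2$ for small $\varepsilon$. Step 1 gives $e(a)=o(\varepsilon^2)$, because
$$\frac\nu2+\frac\nu{n-4}=2+\frac{(n-6)^2}{4(n-4)}>2.$$
As $T$ is arbitrary, $(F(a_i)-ce_i)/\varepsilon^2\to\infty$. Proposition 6 now gives
$$\mu_i^2/\varepsilon\to\infty,\qquad N(a_i)^2+e_i\le C\varepsilon\mu_i^2.\tag{26}$$
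In particular $w(\xi_i)\le C\varepsilon/\mu_i^2\to0$, so $d(\xi_i,\Sigma)\to0$.

**Step 3: $\mu_i/d_{ij}\to0$ for $i\ne j$.** Suppose not. Pass to a sequence along which all ratios $d_{ij}/\mu_i$ converge in $(0,\infty]$, some limit is finite, and the ordering of the scales is fixed. Among the pairs with $d_{ij}=O(\mu_i)$, choose one with $\mu_i$ largest. By (26),
$$(\mu_j/\mu_i)^\nu\le Ce_{ij}\le C\varepsilon\mu_j^2.\tag{27}$$
So $\mu_j=o(\mu_i)$. We will move bubble $j$ outward and enlarge it.

Call an index $l$ *near* if $d_{il}=O(\mu_i)$; this includes $l=i$. Near indices have $\mu_l=O(\mu_i)$. For every other $l$ we have $d_{il}/\mu_i\to\infty$, and also $d_{il}/\mu_l\to\infty$ by the choice of $i$.

Fix large constants $T$ and $R$. Take $k+1$ points spaced $2R\mu_i$ apart on a geodesic from $\xi_i$. One of them, say $\xi$, is at distance at least $R\mu_i$ from all the centers. For indices that are not near, $d(\xi,\xi_l)=(1+o(1))d_{il}$.

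Replace $a_j$ by $a=(\xi,T\mu_j)$. For $R$ large and $\varepsilon$ small, the new configuration lies in $\mathcal C$. Splitting $e(a)$ into near indices and the rest, and using (27), we get
$$e(a)\le C(T\mu_j/\mu_i)^\nu(R^{2-n}+e_i)\le CT^\nu(R^{2-n}+o(1))\,\varepsilon\mu_j^2.$$
By (20) and (26),
$$N(a)^2\le C_R(T\mu_j/\mu_i)^4\varepsilon\mu_i^2=o(\varepsilon\mu_j^2).$$
Insert these bounds and Proposition 6 into (25) for the index $j$, and divide by $\varepsilon\mu_j^2$. This gives
$$C\ge cT^2-CT^\nu R^{2-n}-o(1),$$
with $c,C$ independent of $T$ and $R$. Choosing $T$ large and then $R$ large gives a contradiction.

By Steps 1–3, $\theta$ is interior to $\mathcal C$ for small $\varepsilon$, so it is a critical point of $\mathcal F$. Moreover $\kappa\to0$, $\mu_i/d_{ij}\to0$ and $d(\xi_i,\Sigma)\to0$. Proposition 3 gives the required $k$-peak family. $\square$
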